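# Nonperturbative Critical Temperature of Topologically Massive Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice Ginzburg-Landau model with Maxwell and Chern-Simons terms, keeping all fluctuations of both fields. Its Boltzmann weight is complex. We prove that, at any coupling, its free energy lies between those of the neutral model at two temperatures, whose separation decreases with the topological mass $\theta$. At weak coupling we determine the critical temperature exactly to leading order, in both the type II and the type I regime, and show that it increases strictly with $\theta$. In the type I regime we prove that a first order transition occurs at nonzero charge. For small $\theta$ the limiting phase diagram has a critical end point at $u\simeq q^4/\pi\theta$.

---

The Ginzburg-Landau (GL) model becomes a hard problem once both the order parameter and the vector potential fluctuate. Halperin, Lubensky and Ma [1] integrated out the vector potential at uniform order parameter and found that it shifts the critical temperature and can make the transition discontinuous. Malbouisson, Nogueira and Svaiter [2] added a Chern-Simons (CS) term [3]. They found at one loop that the topological mass $\theta$ raises the critical temperature by an amount proportional to $q^2\theta$. The model has since been studied by one-loop renormalization group methods [4,5,6] and through its two-loop effective potential [7]. All these calculations are truncated expansions. The rigorous theory of lattice superconductors [8] relies on a positive Boltzmann weight, which the CS term destroys. To our knowledge, the enhancement found in [2] has not been established beyond such expansions.

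In this note we prove it, with the sharp coefficient. The main step is a bound on the current correlations of the complex model (Eq. (9)), which converts any change of the gauge propagator into a bounded shift of temperature. We then treat the regime $u\sim q^2$, where the two kinds of fluctuation compete, and the regime $u\sim q^4$, where the gauge field dominates. We use the chessboard estimate [9], the trace argument for diamagnetism of Brydges, Fröhlich and Seiler [10], the Peierls argument in a plane of Fröhlich and Lieb [11], and the forbidden gap idea [12]. Norms of the type (4) are also known in graph theory [13].

We work on a periodic cubic lattice of unit spacing with $V=L^3$ sites, $L$ a power of two. There is a complex $\psi_x$ on each site and a real $A_e$ on each oriented link $e=(x,y)$. With $\rho=|\psi|$ and $\mathcal D\psi_e=\psi_y-e^{iqA_e}\psi_x$, the functional of [2] becomes

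$$F=\frac12\sum_e|\mathcal D\psi_e|^2+\sum_x\Big(\frac r2\rho_x^2+\frac u{4!}\rho_x^4\Big)+\frac12\big(A,[d^*d+i\theta Q+\mu^2]A\big).\tag{1}$$

Here $r=\alpha(T-T_0)/T_0$ with $\alpha>0$, $u>0$, and $(\cdot,\cdot)$ is bilinear. The form $(A,d^*dA)$ is the sum of the squared plaquette fluxes. The lattice curl $(QA)_e$ is the mean flux through the eight plaquettes normal to $e$ that contain an endpoint of $e$. The photon mass $\mu>0$ is an infrared regulator, removed after the thermodynamic limit.

On divergence-free fields, $d^*d+i\theta Q$ has eigenvalues $z$ and $\bar z$, where

$$z=\hat p^2+i\theta c|\hat p|,\qquad \hat p^2=\sum_\nu4\sin^2\frac{p_\nu}2,\qquad c=\prod_\nu\cos\frac{p_\nu}2 .\tag{2}$$

The massive pole $p=(0,0,iM)$ satisfies $\theta=2\tanh(M/2)$. The range $0\le\theta\le2$, assumed throughout, therefore contains every value of the physical topological mass $M$.

Let $Z$ be $\int e^{-F}$ divided by the Gaussian integral of the pure gauge term, which is positive. Put $f_\mu=-\lim_LV^{-1}\ln Z$ and $f=\lim_{\mu\to0}f_\mu$. Both limits are shown below to exist. A superscript $0$ refers to the neutral model, $q=0$. Writing $\int_p$ for the Brillouin zone average, we set

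$$f_{\rm free}=\int_p\ln\frac{\hat p^2}{2\pi},\qquad G_\theta=\int_p\mathrm{Re}\,\frac1z=\int_p\frac1{\hat p^2+\theta^2c^2}.$$

Expanding the hopping terms in Bessel functions and integrating over the phases writes the scalar integral as $\sum_jv(j)e^{iq(j,A)}$. The sum is over conserved integer currents, and $v(j)\ge0$. Hence

$$Z=\sum_jv(j)\,e^{-q^2(j,Dj)/2},\qquad D=(d^*d+i\theta Q+\mu^2)^{-1}.\tag{3}$$

Since $\mathrm{Re}\,D\ge0$, we get $|Z|\le Z^0$. This remains true when a nonnegative function of the moduli $\rho$ is inserted on both sides.

We first collect the positivity properties that survive the CS term. Each term of $(A,QA)$ lies in one unit cube and is odd under reflections in lattice planes. Reflection therefore sends $e^{-F}$ to its complex conjugate.

Divide the lattice into $n$ blocks of side $\ell$, a power of two. Let $H$ be a function of the variables in one closed block. Let $H^B$ be its image in the block $B$ under successive reflections, conjugated at each step. The chessboard estimate [9] states that

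$$\Big|\int\prod_BH_B^B\Big|\le\prod_B[H_B],\qquad [H]=\Big(\int\prod_BH^B\Big)^{1/n}\ge0 .\tag{4}$$

It uses only the Schwarz inequality for reflections of the Lebesgue measure, and holds for complex $H_B$. Sharing boundary terms equally among the blocks gives $Z=[w]^n$ for a complex block weight $w$. We need five consequences.

(i) $[H+H']\le[H]+[H']$. Expand the product and apply (4).

(ii) $[hH]\le[H]$ if $|h|\le1$ and $h$ depends only on the variables in one face of the block. If $|h|=1$ there is equality, because $h$ meets $\bar h$ across that face. A general $h$ is the mean of two unimodular functions, so (i) applies.

(iii) Suppose the gauge weight is multiplied by site and link factors, possibly nonuniform. Suppose they are bounded in modulus by uniform, reflection symmetric, nonnegative ones. Then the first integral is bounded in modulus by the second. To see this, take $\ell=1$, assign each ratio of factors to a cube containing it, and use (4) and (ii).

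(iv) The variables in any one lattice plane have a true probability distribution. Indeed, a nonnegative function of them is the product of its square root and the reflection of that square root.

(v) For a reference weight $w_R$ with expectation $\langle\cdot\rangle_R$, Eq. (4) with $H$ in a single block gives

$$[w_RH]\ge[w_R]\,|\langle H\rangle_R|.\tag{5}$$

We also need a positive transfer matrix. Let $X=(\psi,A)$ and $X'$ be the variables in two successive horizontal planes, and $a$ the gauge field on the vertical links between them. Define $\Omega(A,A')=\sum(A_1\tilde A_2'-A_2\tilde A_1')$, where the tilde averages over the four perpendicular links of the plane that touch the given one. The form $\Omega$ is antisymmetric, has norm at most one, and vanishes on pairs of gradients. After a summation by parts, the slab contributes $\Omega(A+A',da)-\Omega(A,A')$ to $(A,QA)$. Its weight, integrated over $a$, is thus the kernel of

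$$\mathsf T=\int da\;e^{-\mu^2|a|^2/2}\,U_a\,k,$$

where

$$k(X,X')=e^{-\frac12|\psi-\psi'|^2-\frac12|A-A'|^2+\frac{i\theta}2\Omega(A,A')},$$

$$(U_a\Phi)(X)=e^{-\frac{i\theta}2\Omega(A,da)}\,\Phi(e^{iqa}\psi,A+da).$$

Because $\Omega(da,da')=0$, the $U_a$ form an abelian unitary group that commutes with $k$. Their Gaussian average is positive, since a Gaussian has a positive Fourier transform. For $\theta\le2$ the cross term $(A,A')+i\theta\Omega(A,A')/2$ is a positive semidefinite kernel, and so is its exponential. Hence $k\ge0$ and $\mathsf T\ge0$.

Now add a real external field $b_e$ to $qA_e$ in the scalar term, and let the site potential vary from plane to plane. Up to normalization,

$$Z(b)=\mathrm{Tr}\prod_h\big(\mathsf T^{1/2}M_h\mathsf T^{1/2}R_h\big).$$

Here $M_h\ge0$ is the weight within plane $h$. The unitary $R_h$ rotates $\psi$ by the vertical $b$ and commutes with $\mathsf T$. Hölder's inequality for traces gives

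$$|Z(b)|\le\prod_hZ_h^{1/L},\tag{6}$$

where $Z_h$ has the data of plane $h$ repeated on all planes and no vertical $b$. Using (6) in the three directions in turn yields $|Z(b)|\le Z(0)$.

If instead we add $\tau X(\rho)$ to the site potential in one plane, (6) yields

$$\Big\langle e^{-\tau\sum_{\rm plane}X}\Big\rangle\le e^{-L^2[f_L(\tau)-f_L(0)]},\tag{7}$$

where $f_L(\tau)$ is the finite volume free energy with $\tau X$ added everywhere. By (iv) and Jensen's inequality, $f_L(\tau)\le f_L(0)+\tau\langle X\rangle$. So the free energy is concave in $r$ and $u$. Positivity of $\mathsf T$ also shows that doubling a side at most squares $\int e^{-F}$, so the limit $L\to\infty$ exists.

We can now bound the current correlations. Write $\bar\psi_ye^{iqA_e}\psi_x=K_e+iJ_e$, and put $K=\langle K_e\rangle$ and $\mathcal J_{ee'}=\langle J_eJ_{e'}\rangle$. Charge conjugation gives $\langle J_e\rangle=0$, so

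$$Z(b)/Z(0)=1-\tfrac12(b,\Pi b)+\dots,\qquad \Pi=K-\mathcal J .\tag{8}$$

In the representation (3), $\Pi_{ee'}=\langle j_ej_{e'}\rangle$. Thus $\Pi$ is a complex symmetric matrix supported on divergence-free fields. We claim that, in operator norm,

$$\|\Pi-K/2\|\le K/2,\qquad K\le\langle\rho^2\rangle=2\,\partial_rf_L .\tag{9}$$

The second inequality follows from (iv). For the first, $|Z(b)|\le Z(0)$ gives $\mathrm{Re}(b,\mathcal Jb)\le K|b|^2$ for real $b$.

Now let $b$ be complex, and apply (4) with unit cubes to $e^{\tau(b,J)}$, sharing each link among its four cubes. In the reflected pattern generated by a cube $C$, two of the four cubes around each link are conjugated. The pattern is therefore a real field $b_C$, in which each edge value $\pm\mathrm{Re}\,b_e$ of $C$ occurs $V/4$ times. Consequently $\sum_C|b_C|^2=V|\mathrm{Re}\,b|^2$, and

$$|\langle e^{\tau(b,J)}\rangle|\le\prod_C\langle e^{\tau(b_C,J)}\rangle^{1/V}.$$

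At order $\tau^2$ this gives $\mathrm{Re}(b,\mathcal Jb)\le K|\mathrm{Re}\,b|^2$, that is,

$$\mathrm{Re}\big(b,(\mathcal J-K/2)b\big)\le K|b|^2/2 .$$

By the Takagi factorization, the norm of a complex symmetric matrix $S$ is $\sup_{|b|=1}\mathrm{Re}(b,Sb)$. This proves (9).

**Theorem 1.** *For all $q$, $r$ and $u>0$,*

$$f^0(r)\le f(r)\le f^0\big(r+q^2\Gamma(\theta)\big),\qquad\Gamma(\theta)=G_\theta+\int_p\frac1{|z|},\tag{10}$$

*and $\Gamma$ is strictly decreasing in $\theta$. Moreover, for $0<\mu'<\mu$,*

$$f_\mu(r-q^2\delta)\le f_{\mu'}(r)\le f_\mu(r+q^2\delta),\qquad\delta=\delta(\mu)=2\int_p\frac{\mu^2}{\hat p^2(\hat p^2+\mu^2)} .\tag{11}$$

*Proof.* The lower bound in (10) is $Z\le Z^0$. By (3), $\partial_{q^2}f_L=\mathrm{Tr}(D\Pi)/2V$, where the trace runs over divergence-free fields. Split $\Pi$ into $K/2$ and $\Pi-K/2$. Then (9) gives

$$\partial_{q^2}f_L\le\Big[\int_p\Big(\mathrm{Re}\frac1{z+\mu^2}+\frac1{|z+\mu^2|}\Big)+o_L(1)\Big]\,\partial_rf_L .$$

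Integrating along the characteristics gives the upper bound at fixed $\mu$. In the same way,

$$|\partial_{\mu^2}f_L|=\frac{q^2}{2V}\,|\mathrm{Tr}(D^2\Pi)|\le2q^2\Big[\int_p\frac1{(\hat p^2+\mu^2)^2}+o_L(1)\Big]\,\partial_rf_L ,$$

which integrates to (11).

The $f_\mu$ are concave and locally uniformly bounded, and $\delta(\mu)\to0$. They therefore converge as $\mu\to0$, and (10) follows. Both integrands in $\Gamma$ decrease strictly with $\theta$. ∎

Thus the gauge field costs no more free energy than heating the neutral model by $T_0q^2\Gamma(\theta)/\alpha$. The proof of (11) also applies when all $q\rho_x$ are restricted to an interval $I$. We denote that free energy by $f_\mu[I]$.

We turn to the regime in which the fluctuations of the two fields shift the transition by comparable amounts.

**Theorem 2.** *Let $r=q^2t$ and $u=q^2\lambda$, with $t$ and $\lambda>0$ fixed. Then*

$$\lim_{q\to0}\frac{f-f_{\rm free}}{q^2}=tG_0+\frac{\lambda G_0^2}3+C_\theta-\frac3{2\lambda}(t_c-t)_+^2,\qquad t_c=-\frac23\lambda G_0-2G_\theta,\tag{12}$$

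*where $C_\theta$ depends only on $\theta$.*

*Proof.* Put $\epsilon=q^2$ and $W=t\rho^2/2+\lambda\rho^4/4!$. Let $E_s$ be the average over $\psi=\sqrt s+\eta$, where the two real components of $\eta$ are independent Gaussian fields of covariance $1/\hat p^2$. Let $\Pi_s$ be $K-\mathcal J$ evaluated in $E_s$ at $A=0$.

The parts of $J$ linear and quadratic in $\eta$ are uncorrelated. Hence $\Pi_s(p)=sP_T(p)+\Pi_0(p)$, with $P_T$ the transverse projector. The matrix $\Pi_0$ is transverse by the Ward identity. It is bounded, because each product $\eta_i\nabla\eta_j$ with $i\ne j$ has spectral density at most $G_0$.

For an integrable function $\phi(p)$ define

$$\begin{aligned}U_\phi(s)&=E_sW+\tfrac12\int_p\phi\,\mathrm{tr}\,\Pi_s\\&=\frac t2(s+2G_0)+\frac\lambda{4!}(s^2+8G_0s+8G_0^2)+s\int_p\phi+\tfrac12\int_p\phi\,\mathrm{tr}\,\Pi_0 .\end{aligned}$$

Its minimum over $s\ge0$ is continuous in $t$ and in $\phi\in L^1$. For $\phi=(\hat p^2+\theta^2c^2)^{-1}$ this minimum is the right side of (12).

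*Upper bound on $f$.* Fix $\mu$, $s$ and $\ell$, and put $\kappa=\epsilon^2$. By (iii), $Z$ decreases if we insert the factors $e^{-\kappa|\psi_x-\sqrt s|^2/2}$ and restrict all $|A_e|$ and $|\psi_x|$ to be at most $q^{-1/10}$. Let $\chi$ be the indicator of this restriction in one block.

As reference weight take the gauge weight times $\exp(-\frac12|\nabla\psi|^2-\frac\kappa2|\psi-\sqrt s|^2)$. Its free energy is $f_{\rm free}+O(\epsilon^2)$. We apply (5) to $H=\chi e^{-\Delta}$, where

$$\Delta=\sum_e\omega_e\,\mathrm{Re}\big[\bar\psi_y\psi_x(1-e^{iqA_e})\big]+\epsilon\sum_x\omega_xW(\psi_x)$$

and the $\omega$'s are the shares belonging to the block.

In the reference state, the gauge variables of the block have a complex Gaussian density. Its covariance is a restriction of $D$ and has positive definite real part. The density is therefore bounded in modulus by a fixed real Gaussian. Since $\Delta=O(q^{7/10})$ on the support of $\chi$, Taylor expansion gives, after $L\to\infty$,

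$$\langle H\rangle_R=1-\epsilon\Big[\sum_x\omega_xE_sW+\tfrac12\sum_e\omega_eD_{ee}E_sK_e-\tfrac12\sum_{e,e'}\omega_e\omega_{e'}D_{ee'}E_sJ_eJ_{e'}\Big]+o(\epsilon).$$

At fixed $\mu$ the kernel $D$ is summable. As $\ell\to\infty$, the real part of the bracket divided by $\ell^3$ therefore tends to $U_\phi(s)$ with $\phi=\mathrm{Re}(z+\mu^2)^{-1}$. Thus

$$\limsup_{q\to0}\,(f_\mu-f_{\rm free})/\epsilon\le\min_sU_\phi(s).$$

By (11), $f(t)\le f_\mu(t+\delta(\mu))$. Letting $\mu\to0$ proves the upper bound.

*Lower bound on $f$.* Fix $\mu_1>0$ and a real even trigonometric polynomial $\gamma$ with $\gamma^2\le(\hat p^2+\theta^2c^2+\mu_1^2)^{-1}$. For $\mu\le\mu_1$ we have $\gamma^2\le\mathrm{Re}(z+\mu^2)^{-1}$, so (3) gives

$$Z\le Z_+=\sum_jv(j)\,e^{-\epsilon|\gamma*j|^2/2}.$$

This is the partition function of a positive model, in which $\psi$ is coupled to $A=\gamma*\xi$ with $\xi$ a real white noise on the links. Its free energy $f_+$ satisfies

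$$\partial_\epsilon f_+=E\,W+\tfrac12\sum_\nu E\,(\gamma*j)_{(0,\nu)}^2 .\tag{13}$$

We claim that the lower limit of (13), along any sequence $\epsilon\to0$, $L\to\infty$, is at least $\min U_{\gamma^2}$.

We may assume that (13) stays bounded, and then so does $E\rho^4$. Gaussian integration gives $EA_e^2=\int_p\gamma^2-\epsilon E(\gamma*\gamma*j)_e^2\le\int_p\gamma^2$, so $qA_e\to0$ in probability. The conditional law of $\psi$ in a box depends continuously on the boundary values, on $qA$ and on $\epsilon$. A subsequence of the laws of $\psi$ therefore converges to a translation invariant Gibbs state of the massless Gaussian field, with finite fourth moment.

Every Gibbs state of that field is the law of $\eta$ plus an independent random harmonic function [14]. A stationary harmonic function of finite variance is constant, since its spectral measure sits at $p=0$. Up to a global phase, the limit is thus a mixture of the states $E_s$.

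Fatou's lemma handles $E\,W$. For the other terms, put $b=\gamma*1_e$, where $1_e$ is the indicator of a link $e$. Let $0\le\Phi\le1$ be a continuous, compactly supported function of the moduli at the endpoints of the links where $b\neq0$. Differentiating twice with respect to an external field gives

$$E(b,j)^2\ge E\,\Phi\,(b,j)^2=E\,\Phi\Big[\sum_{e'}b_{e'}^2K_{e'}-(b,J)^2\Big].$$

The last integrand is bounded and continuous, so we may pass to the limit and then let $\Phi\uparrow1$. The lower limit of (13) is therefore at least an average of $U_{\gamma^2}(s)$, which proves the claim.

Integrate (13) from $\epsilon'$ to $\epsilon$, and let $L\to\infty$ and then $\epsilon'\to0$. At the lower endpoint, $Z_+\le Z^0$ and $W\ge\rho^2/2-{\rm const}$ give $f_+\ge f_{\rm free}-o(1)$. Hence

$$\liminf_{q\to0}\,(f-f_{\rm free})/\epsilon\ge\min U_{\gamma^2}.$$

Finally let $\gamma^2\to(\hat p^2+\theta^2c^2)^{-1}$ in $L^1$. ∎

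By concavity we may differentiate (12), so $\langle|\psi|^2\rangle\to2G_0+6(t_c-t)_+/\lambda$. A condensate appears, and the limiting specific heat jumps, at

$$T_c(\theta)=T_0\Big[1-\frac1\alpha\Big(\frac23uG_0+2q^2G_\theta\Big)\Big].\tag{14}$$

This is strictly increasing in $\theta$. For small $\theta$ we have $2(G_0-G_\theta)=\theta/2\pi+O(\theta^2)$, which is the enhancement predicted in [2].

Equation (14) corrects that prediction in two ways. The coefficient of $u$ is $2/3$, whereas Eq. (10) of [2] has $1/2$ because it retains only the amplitude mode. Also, the enhancement is bounded, and $T_c$ always stays below its neutral value.

For smaller $u$ the gauge field changes the shape of the effective potential, and we can locate a true singularity at nonzero charge. Define

$$P(m)=\frac t2m^2+\frac\lambda{4!}m^4,\qquad g(y)=\int_p\ln\Big|1+\frac yz\Big|,\qquad\mathcal U(m)=P(m)+g(m^2),$$

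$$t_*(\theta)=-\inf_{y>0}\Big[\frac{2g(y)}y+\frac{\lambda y}{12}\Big],\qquad\lambda_c(\theta)=24\sup_{y>0}\frac{G_\theta y-g(y)}{y^2}.\tag{15}$$

Then $\min\mathcal U<0$ exactly when $t<t_*$.

The integrand of $g$ is $\frac12\ln\{[(\hat p^2+y)^2+\theta^2c^2\hat p^2]/[\hat p^4+\theta^2c^2\hat p^2]\}$, which decreases strictly with $\theta$. So does $g'(0)=G_\theta$. The infimum in (15) is attained on $[0,\infty)$, and hence $t_*$ is strictly increasing in $\theta$.

We have $\lambda_c>0$ because $g$ grows only logarithmically. For $\theta>0$ it is finite, since

$$\frac{G_\theta y-g(y)}{y^2}=\mathrm{Re}\int_p\int_0^1\frac{s\,ds}{z(z+sy)}\le\frac12\int_p\frac1{|z|^2}<\infty .\tag{16}$$

If $\lambda>\lambda_c$, then $t_*=-2G_\theta$ and the minimizers of $\mathcal U$ tend to zero as $t\uparrow t_*$. If $\lambda<\lambda_c$, then $t_*>-2G_\theta$.

**Theorem 3.** *Let $0<\theta\le2$, $r=q^2t$ and $u=q^4\lambda$, with $\lambda>0$.*

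*(a) As $q\to0$, $f\to f_{\rm free}+\min_m\mathcal U(m)$.*

*(b) If $\lambda<\lambda_c(\theta)$, then for every sufficiently small $q>0$ there is a point $t_q(\theta)$ at which $\partial f/\partial t$ is discontinuous. The jump is bounded below independently of $q$, and $t_q(\theta)\to t_*(\theta)$ as $q\to0$.*

In particular, let $\theta_1<\theta_2$ and let $\lambda$ be below both thresholds. Then for all small $q$ this transition occurs at a strictly higher temperature for $\theta_2$ than for $\theta_1$.

*Proof of (a).* Fix $\mu>0$, and let $g_\mu$ be $g$ with $z$ replaced by $z+\mu^2$. We use as reference the gauge weight times

$$\exp\Big(-\frac12|\nabla\eta-imA|^2-\frac\kappa2|\eta|^2\Big),\qquad\eta=\psi-m/q .$$

Gaussian integration gives its free energy,

$$f_R=\int_p\ln\frac{\hat p^2+\kappa}{2\pi}+g_\mu(m^2)+\frac12\int_p\ln\Big(1+\frac{m^2\kappa}{\mu^2(\hat p^2+\kappa)}\Big).\tag{17}$$

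This decreases to $f_{\rm free}+g_\mu(m^2)$ as $\kappa\to0$.

For the upper bound, fix $m$ and $\kappa$. Use (iii) to insert $e^{-\kappa|\eta|^2/2}$ and to restrict $|\eta|$ and $|A|$ to at most $q^{-1/10}$. The action of a unit cube then exceeds the reference action by $P(m)+O(q^{7/10})$. In the variables $(\eta,A)$ the reference is a Gaussian independent of $q$. So (5) with $\ell=1$ gives

$$\limsup_{q\to0}f_\mu\le f_R+P(m),$$

and we let $\kappa\to0$.

For the lower bound we treat $f_\mu[I]$ for any closed interval $I\subset[0,\infty)$. Take $q^{-1/100}\le\ell<2q^{-1/100}$. Call a block regular if $|A_e|\le\ell^2$, $|\mathcal D\psi_e|\le\ell^2$ and $q\rho_x\le\ell$ throughout it.

In an irregular block, one of the terms $|\mathcal D\psi|^2/2$, $\mu^2A^2/2$, $\lambda(q\rho)^4/4!$ exceeds a constant times $\ell^4$. Take absolute values and spend half of these terms on this bound. The remaining scalar integral is largest at $A=0$. Its potential is at least $q^2\rho^2/2-{\rm const}$, so it is at most $e^{CV}$. The remaining gauge integral, with its normalization, is also at most $e^{CV}$. Thus

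$$[w\,1_{\rm irregular}]\le e^{C\ell^3-c'\ell^4},\tag{18}$$

with constants independent of $q$.

In a regular block, $q\psi$ varies by at most $6q\ell^4\le q^{1/2}$. Divide the disc of radius $\ell$ into at most $q^{-2}$ cells of diameter at most $q^{1/2}$. Classify the regular configurations by the cell containing $q\psi$ at a chosen corner.

Each nonempty class has a point $\zeta$ with $|\zeta|\in I$ and $|q\psi-\zeta|\le2q^{1/2}$ throughout the block. In that class, uniformly,

$$|\mathcal D\psi|^2=|\nabla\psi-i\zeta A|^2+o(1),\qquad P(q\rho)=P(|\zeta|)+o(1).$$

Every site and link factor is therefore at most $e^{o(1)}$ times the corresponding reference factor, with $m=|\zeta|$, $\kappa=q^2$ and an extra $e^{-P(m)}$ per site. By (iii) and (17), the norm of the class is at most

$$\exp\{-\ell^3[f_{\rm free}+P(m)+g_\mu(m^2)-o(1)]\}.$$

We sum the classes and (18) using (i). Since $\ell^{-3}\ln q^{-2}\to0$, we obtain

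$$\liminf_{q\to0}f_\mu[I]\ge f_{\rm free}+\min_{m\in I}\,[P(m)+g_\mu(m^2)].$$

Now $g_\mu\ge0$, and $g_\mu\to g$ locally uniformly as $\mu\to0$. Apply the two bounds at a small $\mu_1$ and transfer them to all $\mu\le\mu_1$ by (11). For every $\beta>0$ we find $\mu_1$ and $q_1$ such that

$$f_\mu[I]\ge f_{\rm free}+\min_I\mathcal U-\beta,\qquad f_\mu\le f_{\rm free}+\min\mathcal U+\beta,\tag{19}$$

for $\mu\le\mu_1$ and $q\le q_1$, uniformly for $t$ in a compact set. Taking $I=[0,\infty)$ proves (a).

*Proof of (b).* Since $t_*>-2G_\theta$, there are $m_0,c_0>0$ such that $\mathcal U(m)\ge c_0m^2$ for $m\le5m_0$ and all $t$ near $t_*$. Take $I=[m_0,5m_0]$ and $\beta=c_0m_0^2/4$ in (19), with $\ell$ as above.

Consider one lattice plane, which by (iv) carries a probability measure, and tile it with faces of blocks. Call a face low if $q\rho\le2m_0$ on all of it, high if $q\rho\ge4m_0$ on all of it, and bad otherwise. Call a block steep if $|\rho_x-\rho_y|>\ell^2$ on one of its links.

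Steepness depends only on the moduli, so (3) bounds its norm by the neutral one. Since $|\nabla\psi|\ge|\nabla\rho|$, it obeys (18) with constants independent of $\mu$. In a block that is not steep, $q\rho$ varies by less than $m_0$. If such a block has a bad face, then $q\rho\in I$ throughout it.

Properties (i)-(iii) and (19) now give $[w\,1_{\rm bad}]\le\beta_q[w]$ for large $L$, where $\beta_q\to0$ as $q\to0$, uniformly in $\mu\le\mu_1$. By (4), any $k$ given faces are all bad with probability at most $\beta_q^k$.

A low face and a high face share no site. They are therefore separated by a connected set of bad faces, which surrounds one of them or winds around the torus. There are at most $C^k$ such sets of size $k$, apart from a factor $L^2$ for winding sets, which have $k\ge L/\ell$. For large $L$, the probability that two given faces are low and high is thus $O(\beta_q)$.

It follows that the expected fraction of bad faces is $O(\beta_q)$, and so is the expected product of the low and high fractions. With probability $1-o(1)$, either the low or the high fraction is $1-o(1)$.

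Let $Y$ be the mean of $q^2\rho^2$ over the plane. In the high case $Y\ge15m_0^2$. For the low case, concavity gives

$$\lambda\langle q^4\rho^4\rangle/48\le f_L(\lambda)-f_L(\lambda/2)\le C.$$

The Schwarz inequality then shows that the faces which are not low contribute $o(1)$ to $Y$, in probability. Therefore, for small $q$ and large $L$,

$$\mathrm{Prob}\,(5m_0^2<Y<15m_0^2)\le\tfrac12 .\tag{20}$$

Suppose $f_\mu$ is differentiable at $t$. Then (7), used with both signs of $\tau$, and Chebyshev's inequality give $Y\to2\partial_tf_\mu$ in probability. By (20), $2\partial_tf_\mu$ never lies in the interval $(5m_0^2,15m_0^2)$ for $t$ near $t_*$.

On the other hand, $2\partial_t\min\mathcal U$ vanishes for $t>t_*$ and is at least $25m_0^2$ just below $t_*$. By (19) and concavity, $2\partial_tf_\mu$ passes from above that interval to below it within any prescribed neighbourhood of $t_*$, once $q$ and $\mu$ are small. It must therefore jump across the interval.

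Let $\mu\to0$ along a subsequence for which the jump points converge. The two supporting lines at each jump converge to supporting lines of $f$. Hence $2\partial_tf=q^2\langle|\psi|^2\rangle$ jumps by at least $10m_0^2$. ∎

The threshold $\lambda_c$ can be evaluated when $\theta$ is small compared with the cutoff. Put $p=\theta k$ and $y=\theta^2x$ in (16). Then $z/\theta^2\to k^2+i|k|$, and the integrand is dominated by $C/(k^4+k^2)$ uniformly in $x$. Evaluating the limiting integral by residues gives

$$\theta\,\frac{G_\theta y-g(y)}{y^2}\longrightarrow\frac\sigma{6\pi(1+\sigma)^2},\qquad x=\sigma(1+\sigma),\tag{21}$$

uniformly in $x\ge0$. The right side vanishes at $x=0$ and is largest at $x=2$. The first order region is therefore

$$u<u_c=\frac{q^4}{\pi\theta}\,[1+o(1)].\tag{22}$$

As $u\uparrow u_c$, the limiting jump of $q^2\langle|\psi|^2\rangle$ does not vanish but tends to $2\theta^2[1+o(1)]$. For small $\theta$, the continuous line of the limiting phase diagram thus meets the first order line at a critical end point rather than at a tricritical point. Theorem 3 also shows that first order transitions persist at arbitrarily large $\theta/q^2$, whereas the one-loop analyses of [5,6] suggested that they disappear.

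In summary, the increase of the critical temperature with the topological mass holds in the full fluctuating theory at weak coupling. It is given by (14) for $u\sim q^2$ and by (15) for $u\sim q^4$. The comparison (10) with the neutral model holds at every coupling.

Some questions remain open. Our results are at fixed lattice cutoff. In Theorem 2, and in Theorem 3 for $\lambda\ge\lambda_c$, the critical temperature is the singular point of the free energy in the limit $q\to0$. We have proved a singularity at fixed $q$ only in the first order region. We also do not resolve the narrow interval around $T_c$ in which the true critical exponents would be seen.
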